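\documentclass[10pt]{amsart}
\usepackage{amssymb}
\title[Rigid Dualizing Complexes on Ringed Schemes]
{Existence Criteria for Rigid Dualizing Complexes on
Noncommutative Ringed Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\opn}{\operatorname}
\newcommand{\mcal}{\mathcal}
\newcommand{\mrm}{\mathrm}
\newcommand{\rmitem}[1]{\item[\textup{(#1)}]}
\newcommand{\K}{\mathbb{K}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Df}{\mathsf{D}^{\mathrm{b}}_{\mathrm{f}}}
\newcommand{\Du}{\mathrm{D}}
\newcommand{\Hc}{\mathrm{H}}
\newcommand{\RG}{\mathrm{R}\Gamma}
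\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\bra}[1]{\langle #1 \rangle}

\begin{document}

\begin{abstract}
Yekutieli and Zhang constructed a rigid dualizing complex over every
separated differential quasi-coherent ringed scheme $(X,\mcal{A})$ of finite
type over a field. We prove that whenever their definition of a rigid
dualizing complex applies, such a complex exists if and only if it exists on
the members of one affine open covering, and it is then unique. For filtered
$\mcal{A}$ we determine exactly which associated graded rings guarantee
existence. Both theorems hold over any noetherian base ring with a dualizing
complex, without flatness or separatedness. An example shows that the
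localization theorem behind them fails for general Ore localizations.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Grothendieck's dualizing complexes \cite{RD} were brought into noncommutative
algebra by Yekutieli \cite{Ye1}. Van den Bergh \cite{VdB} singled out a
canonical one. A dualizing complex $R$ over a noetherian algebra $A$ over a
field is {\em rigid} if it comes with an isomorphism of bimodule complexes
\[ \rho : R \xrightarrow{\simeq} \RHom_{A^{\e}}(A, R \otimes R) . \]
Van den Bergh's existence theorem provides such a complex when $A$ has a
filtration whose graded ring is noetherian and connected, and satisfies the
$\chi$-condition and has finite cohomological dimension on both sides. See
\cite{VdB} and \cite{YZ1}.

Yekutieli and Zhang \cite{YZ3} developed a global theory. Their spaces are the
quasi-coherent ringed schemes $(X,\mcal{A})$, in which $\mcal{O}_X$ need not be
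central in $\mcal{A}$. A rigid dualizing complex over $\mcal{A}$ lives on the
product $(X^2,\mcal{A}^{\e})$, and is defined when $X$ is separated and this
product exists and is noetherian. The main theorem \cite[Theorem 0.3]{YZ3}
gives existence and uniqueness when the base is a field, $X$ is separated and of
finite type, and $\mcal{A}$ is {\em differential of finite type}. The last
condition asks for a filtration such that $\gr \mcal{A}$ is an
$\mcal{O}_X$-algebra, finite over a center of finite type. The proof uses this
filtration three times: to construct the complexes on affine open sets, to show
that they localize, and to show that they are perverse, so that they can be
glued. See also \cite{YZ2}.

The purpose of this paper is to replace these hypotheses by necessary and
sufficient conditions. We work over a commutative noetherian ring $\K$ with a
dualizing complex, for instance $\mathbb{Z}$, $\mathbb{Z}_p$ or
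$\mathbb{Z}/(p^n)$. Nothing is assumed flat over $\K$, and $X$ need not be
separated. Definitions \ref{dfn:rigid} and \ref{dfn:global} give the notion of
rigid dualizing complex in this setting. It agrees with that of \cite{YZ3}
whenever the latter is defined.

Call $\mcal{A}$ {\em weakly differential} if commutators with local sections of
$\mcal{O}_X$ act locally nilpotently on it. Call it {\em admissible} if locally
it is pseudo-coherent as a bimodule over itself. Over a field the first
condition is equivalent to the existence of $(X^2,\mcal{A}^{\e})$, by Proposition
\ref{prop:product}. The second holds when this product is noetherian. Thus, in
the framework of \cite{YZ3}, our first main result assumes nothing beyond what
the definition of a rigid dualizing complex already requires.

\begin{thm} \label{thm:A}
Let $(X,\mcal{A})$ be a noetherian quasi-coherent ringed $\K$-scheme which is
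weakly differential and admissible. The following conditions are equivalent.
\begin{enumerate}
\rmitem{i} $\mcal{A}$ has a rigid dualizing complex.
\rmitem{ii} $\Gamma(U,\mcal{A})$ has a rigid dualizing complex for every affine
open set $U$.
\rmitem{iii} $\Gamma(U_i,\mcal{A})$ has a rigid dualizing complex for all members
$U_i$ of some affine open covering of $X$.
\end{enumerate}
The complex in \textup{(i)} is unique up to a unique rigid isomorphism.
\end{thm}

The implication (iii) $\Rightarrow$ (ii) depends on the scheme underneath. In
Proposition \ref{prop:counter} we exhibit a two-sided Ore localization of a
differential algebra of finite type that has no rigid dualizing complex.

The second main result identifies the graded rings that force existence. By
{\em Van den Bergh's conditions} on a noetherian $\mathbb{N}$-graded ring we mean
the $\chi$-condition and finite cohomological dimension, on both sides, taken
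relative to the part of degree $0$ (Definition \ref{dfn:vdb}).

\begin{thm} \label{thm:B}
Let $X$ be a noetherian $\K$-scheme, and let
$\mcal{G} = \bigoplus_{n \geq 0} \mcal{G}_n$ be a noetherian quasi-coherent graded
$\mcal{O}_X$-algebra with $\mcal{G}_0$ admissible. The following conditions are
equivalent.
\begin{enumerate}
\rmitem{i} Every quasi-coherent $\mcal{O}_X$-ring $\mcal{A}$ with a differential
filtration such that $\gr \mcal{A} \cong \mcal{G}$ has a rigid dualizing complex.
\rmitem{ii} $\mcal{G}$ has a rigid dualizing complex.
\rmitem{iii} $\mcal{G}_0$ has a rigid dualizing complex, and
$\Gamma(U_i,\mcal{G})$ satisfies Van den Bergh's conditions for all members $U_i$
of some affine open covering.
\end{enumerate}
If $X$ is of finite type over $\K$ and $\mcal{G}_0$ is a coherent
$\mcal{O}_X$-module, then both requirements on $\mcal{G}_0$ hold automatically.
\end{thm}

When $\K$ is a field, $X = \opn{Spec} \K$ and $\mcal{G}_0 = \K$, the implication
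(iii) $\Rightarrow$ (i) is Van den Bergh's theorem. In general $\mcal{G}_0$ can be
noncommutative and of infinite rank, and $\mcal{G}$ need not satisfy a polynomial
identity. Another special case is the theorem of Yekutieli and Zhang, which now
takes the following form.

\begin{cor} \label{cor:C}
Every differential quasi-coherent ringed scheme of finite type over $\K$ has a
rigid dualizing complex, unique up to a unique rigid isomorphism. Neither
separatedness nor flatness over $\K$ is needed.
\end{cor}

Our main tool is the pairing $\bra{M,N} = \RHom_{A^{\e}}(A, M \otimes^! N)$ between
left and right modules. Here $\otimes^!$ is the tensor product twisted by the
dualizing complex of $\K$. A rigid dualizing complex exists precisely when this
pairing is perfect, and perfectness can be tested after localizing or passing to
degree $0$.

Several ingredients come from elsewhere. In commutative geometry the link between
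Hochschild functors and duality is due to Avramov, Iyengar, Lipman and Nayak
\cite{AILN}, and Neeman has asked for noncommutative analogues; cf.\ \cite{Ne}. The
product $\otimes^!$, and the view of Serre duality as a pairing, are found in
Gaitsgory's work \cite{Ga}. For their relation to rigidity see \cite{Sh} and
\cite{BBST}. Derived enveloping algebras over a base ring were proposed in
\cite[Section 1]{YZ1}. Rigid dualizing complexes over a base ring are treated in
\cite{YZ4} and \cite{OSY} for commutative rings, and in \cite{CO} for affine Hecke
algebras. Van den Bergh's theorem was extended in other directions, to DG algebras
and to $\mathbb{Z}$-algebras, in \cite{BSS} and \cite{Mi}. Finally, the principle
that complexes without negative self-extensions can be glued is from \cite{BBD}.

The paper is organized as follows. Section 1 sets up the pairing, and Section 2
relates it to rigidity. Section 3 contains the localization and descent theorems.
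Theorem \ref{thm:A} is proved in Section 4, and Theorem \ref{thm:B} and Corollary
\ref{cor:C} in Section 5. Section 6 is devoted to examples.

\section{Bimodules over a Base Ring}

Throughout, $\K$ is a commutative noetherian ring with a fixed dualizing complex
$\omega$. If $\K$ is a field, or is regular, we take $\omega = \K$. Fix $c \geq 0$
such that $\omega$ has an injective resolution in degrees $\leq c$. All algebras are
$\K$-algebras, noetherian means left and right noetherian, and finite means
finitely generated. Tensor products of complexes are derived, and $\otimes$ stands
for $\otimes^{\mrm{L}}_{\K}$. Thus $A^{\e} := A \otimes A^{\op}$ is a DG algebra in
nonpositive degrees.

We write $\D(A)$ for the derived category of left $A$-modules with its DG
enhancement. It is a $\K$-linear stable $\infty$-category, and $\Hom$ denotes
$\Hc^0 \RHom$. An object of $\D(A \otimes B)$ is the same as an object of $\D(A)$ with
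an action of $B$. Therefore $\K$-linear functors, and natural transformations between
them, carry such additional actions along.

A {\em bounded colimit} is a filtered colimit of a diagram contained in some
$\D^{\geq n}$. If $A$ is noetherian, every object of $\D^{\geq n}(A)$ is a bounded
colimit of objects of $\Df(A) \cap \D^{\geq n}(A)$. An exact functor on $\D^+(A)$ is
{\em left bounded} if it sends $\D^{\geq 0}$ into some $\D^{\geq n}$. A morphism
between two such functors is invertible on a complex if it is invertible on its
cohomology modules; cf.\ \cite[Section I.7]{RD}. We refer to this as
{\em truncation}.

A bounded above DG module $P$ over a nonpositive DG algebra is
{\em pseudo-coherent} if for every $n$ it receives a morphism from a perfect DG
module with cone in $\D^{\leq n}$. Equivalently, $\RHom(P,-)$ commutes with bounded
colimits. Suppose $\Hc^0$ of the DG algebra is noetherian and each of its
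cohomologies is finite over $\Hc^0$. Then $P$ is pseudo-coherent if and only if
each $\Hc^j P$ is finite. See \cite[Section 7.2.4]{Lu2}.

\begin{lem} \label{lem:commute}
Let $F : \D^+(A) \to \D^+(\K)$ be $\K$-linear, exact and left bounded, and let
$M \in \D^+(A \otimes B^{\op})$.
\begin{enumerate}
\item If $P \in \D(B^{\op})$ is pseudo-coherent, then
$F(\RHom_{B^{\op}}(P,M)) \to \RHom_{B^{\op}}(P,FM)$ is an isomorphism.
\item If $F$ commutes with bounded colimits and $P$ is a flat $B$-module, then
$FM \otimes_B P \to F(M \otimes_B P)$ is an isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
(1) This is clear for perfect $P$. A given cohomology of either side is unchanged
when $P$ is replaced by a close enough perfect approximation.

(2) A flat module is a filtered colimit of finite free modules.
\end{proof}

Write $N^{\vee} := \RHom_{\K}(N,\omega)$.

\begin{lem} \label{lem:shriek}
There is a symmetric $\K$-bilinear functor
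$\otimes^! : \D^+(\K) \times \D^+(\K) \to \D^+(\K)$, exact and commuting with bounded
colimits in each variable, such that
\[ M \otimes^! N \cong \RHom_{\K}(N^{\vee}, M) \quad \text{for } N \in \Df(\K), \]
and $\D^{\geq a} \otimes^! \D^{\geq b} \subset \D^{\geq a+b-c}$. If $\K$ is regular
then $\otimes^! = \otimes$.
\end{lem}

\begin{proof}
Let $\mathsf{C}$ be a small DG model of $\Df(\K)$. Put
$T(P,Q) := (P^{\vee} \otimes Q^{\vee})^{\vee} \cong \RHom_{\K}(Q^{\vee},P)$. This is a
symmetric left DG module over $\mathsf{C} \otimes \mathsf{C}$. For a complex $M$ let
$h_M$ be the right DG $\mathsf{C}$-module $\RHom_{\K}(-,M)$. Define
\[ M \otimes^! N := (h_M \otimes h_N) \otimes_{\mathsf{C} \otimes \mathsf{C}} T . \]
The objects of $\mathsf{C}$ are pseudo-coherent, so $M \mapsto h_M$ commutes with
bounded colimits. For $N \in \mathsf{C}$ the Yoneda lemma gives
$M \otimes^! N \cong h_M(N^{\vee})$. If moreover $N \in \D^{\geq b}$, then
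$N^{\vee} \in \D^{\leq c-b}$, which gives the bound. The bound for general $N$ follows
by passing to colimits. For regular $\K$ the objects of $\mathsf{C}$ are perfect, and
$T(P,Q) = P \otimes Q$.
\end{proof}

\begin{dfn}
An algebra $A$ is {\em admissible} if it is noetherian and is pseudo-coherent over
$A^{\e}$. For $M \in \D^+(A)$ and $N \in \D^+(A^{\op})$ we put
\[ \bra{M,N} = \bra{M,N}_A := \RHom_{A^{\e}}(A, M \otimes^! N) . \]
\end{dfn}

This pairing is exact in each variable, and sends a pair of modules into
$\D^{\geq -c}$. If $A$ is admissible, it commutes with bounded colimits in each
variable. A homomorphism $f : B \to A$ induces a restriction morphism
$\tau_f : \bra{M,N}_A \to \bra{M,N}_B$, compatible with composition. We write $f^!$
for both $\RHom_B(A,-)$ and $\RHom_{B^{\op}}(A,-)$. Statements about the pairing have
mirror versions, with left and right exchanged, which we use without comment.

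\begin{lem} \label{lem:change}
Let $f : B \to A$ be a surjection of noetherian algebras, $M \in \D^+(A)$ and
$N \in \D^+(B^{\op})$. Then the composition
\[ \bra{M, f^! N}_A \xrightarrow{\tau_f} \bra{M, f^! N}_B \to \bra{M,N}_B \]
is an isomorphism.
\end{lem}

\begin{proof}
By Lemma \ref{lem:commute}(1) we have
$M \otimes^! f^! N \cong \RHom_{B^{\op}}(A, M \otimes^! N)$. So adjunction identifies
$\bra{M,f^!N}_A$ with $\RHom_{A \otimes B^{\op}}(A, M \otimes^! N)$. The latter is
$\bra{M,N}_B$, because $A \cong (A \otimes B^{\op}) \otimes_{B^{\e}} B$.
\end{proof}

\begin{lem} \label{lem:rep}
Let $A$ be noetherian, and let $\Phi : \D^+(A) \to \D(\K)$ be an exact left bounded
functor that commutes with bounded colimits and with products of modules. Assume
that $\Phi(I) \in \D^{\leq d}$ for all $I$ in a cogenerating family of injective
modules. Then $\Phi \cong \RHom_A(M,-)$ for some $M \in \Df(A) \cap \D^{\geq -d}(A)$.
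The same holds in the derived category of graded modules over a graded algebra.
\end{lem}

\begin{proof}
By truncation $\Phi$ commutes with products in $\D^{\geq -n}(A)$, for each $n \geq d$.
So the underlying space of $\Phi$ is an accessible limit preserving functor on the
presentable $\infty$-category $\D^{\geq -n}(A)$. By \cite[Proposition 5.5.2.7]{Lu1} it
is corepresented by an object $M_n$. For injective $I$ and $j \leq n$ we get
$\Hom_A(\Hc^{-j} M_n, I) \cong \Hc^j \Phi(I)$. Hence $M_n$ is bounded and lies in
$\D^{\geq -d}$. It follows that the canonical morphism $M_n \to M_d$ is invertible, so
$M := M_d$ corepresents $\Phi$ on all of $\D^+(A)$. Since $\Phi$ commutes with bounded
colimits, $M$ is pseudo-coherent. The proof in the graded case is identical.
\end{proof}

\section{Rigid Dualizing Complexes and Perfect Pairs}

In this section all algebras are admissible. For $R \in \D^+(A^{\e})$ let
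$\Sq R := \bra{R,R}$. It belongs to $\D^+(A^{\e})$ through the right action on the
first argument and the left action on the second.

\begin{dfn} \label{dfn:rigid}
A complex $R \in \D^{\mrm{b}}(A^{\e})$ is {\em dualizing} if it has finite cohomology
modules and finite injective dimension on both sides, and the homothety morphisms
$A \to \RHom_A(R,R)$ and $A \to \RHom_{A^{\op}}(R,R)$ are invertible. A {\em rigid
dualizing complex} is a dualizing complex $R$ with an isomorphism
$\rho : R \to \Sq R$ in the homotopy category of $\D(A^{\e})$. An isomorphism
$\phi : (R,\rho) \to (R',\rho')$ is {\em rigid} if $\rho' \phi = \Sq(\phi) \rho$.
\end{dfn}

Over a field this is the definition of \cite{VdB}. As usual, if $R$ is dualizing then
$\RHom_A(-,R)$ and $\RHom_{A^{\op}}(-,R)$ are inverse dualities between $\Df(A)$ and
$\Df(A^{\op})$. Indeed, they have finite amplitude, and biduality holds for $A$.

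\begin{dfn}
Let $M \in \Df(A)$, $N \in \Df(A^{\op})$ and $\xi \in \Hc^0 \bra{M,N}$. The class $\xi$
induces natural morphisms
\[ \xi^{\mrm{l}} : \RHom_A(M,M') \to \bra{M',N}, \qquad
\xi^{\mrm{r}} : \RHom_{A^{\op}}(N,N') \to \bra{M,N'} \]
for $M' \in \D^+(A)$ and $N' \in \D^+(A^{\op})$. We call $\xi$ {\em left universal} if
$\xi^{\mrm{l}}$ is always invertible, and {\em right universal} if $\xi^{\mrm{r}}$ is
always invertible. If both hold we call $\xi$ {\em perfect}, and say that $M$ and $N$
are {\em partners}.
\end{dfn}

A left universal pair $(M,\xi)$ is determined by $N$ up to isomorphism. Hence
{\em if $N$ has a partner, then every left universal class for $N$ is perfect}.

\begin{lem} \label{lem:partner}
Assume that the left module $A$ and the right module $A$ have partners. Then there is
a complex $R \in \D^{\mrm{b}}(A^{\e})$ with all the properties of a rigid dualizing
complex, except possibly finite injective dimension. Write $\Du$ for
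$\RHom_A(-,R)$ and for $\RHom_{A^{\op}}(-,R)$. There are natural isomorphisms
\begin{equation} \label{eqn:pair}
\bra{M',N} \cong \RHom_A(\Du N, M'), \qquad
\bra{M,N'} \cong \RHom_{A^{\op}}(\Du M, N')
\end{equation}
for all $M, N$ that have partners and all bounded below $M', N'$. If $M$ is a left or
right module with a partner, then $\Du M \in \D^{\leq c}$.
\end{lem}

\begin{proof}
Let $\mathsf{M} \subset \Df(A)$ and $\mathsf{N} \subset \Df(A^{\op})$ be the full
subcategories of objects with partners. The $\K$-linear Yoneda lemma gives functors
$F : \mathsf{N}^{\op} \to \mathsf{M}$ and $G : \mathsf{M}^{\op} \to \mathsf{N}$, with
natural isomorphisms $\bra{-,N} \cong \RHom_A(FN,-)$ and
$\bra{M,-} \cong \RHom_{A^{\op}}(GM,-)$. In particular $F$ and $G$ are adjoint. The
morphism
\[ \RHom_{A^{\op}}(N,N') \xrightarrow{F} \RHom_A(FN',FN) \cong \bra{FN,N'} \]
is $\xi^{\mrm{r}}$ for the universal class $\xi \in \Hc^0\bra{FN,N}$. So $F$ is fully
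faithful. It is essentially surjective by the definition of $\mathsf{M}$. Thus $F$ is
an equivalence with inverse $G$.

Put $R := F(A)$, a bimodule complex by functoriality. Then
\[ GM \cong \RHom_{A^{\op}}(A,GM) \cong \RHom_A(M,R) . \]
In particular $G(A) \cong R$ in $\D(A^{\e})$, and symmetrically
$FN \cong \RHom_{A^{\op}}(N,R)$. This proves (\ref{eqn:pair}), and shows that $R$ has
finite cohomologies on both sides. The homothety morphisms are invertible because $F$
and $G$ are fully faithful. Furthermore
\[ \bra{R,R} \cong \RHom_A(FG(A),R) \cong R \]
in $\D(A^{\e})$. Finally, for modules $M \in \mathsf{M}$ and $N'$ we have
$\Hom(\Du M, N'[j]) = \Hc^j\bra{M,N'} = 0$ when $j < -c$. So $\Du M \in \D^{\leq c}$.
\end{proof}

\begin{prop} \label{prop:criterion}
The algebra $A$ has a rigid dualizing complex if and only if every finite left or
right $A$-module has a partner. In this case every object of $\Df(A)$ and of
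$\Df(A^{\op})$ has a partner, and every rigid dualizing complex is isomorphic in
$\D(A^{\e})$ to the complex of Lemma \textup{\ref{lem:partner}}.
\end{prop}

\begin{proof}
If all finite modules have partners, the last assertion of Lemma \ref{lem:partner}
shows that $R$ has finite injective dimension on both sides.

Conversely let $(R,\rho)$ be a rigid dualizing complex, with duality functors $\Du_R$.
By Lemma \ref{lem:commute}(1),
\[ \bra{R, \Du_R M} \cong \RHom_A(M, \Sq R) \cong \Du_R M \]
in $\D(A^{\op})$, naturally in $M \in \Df(A)$. So $\bra{R,N} \cong N$ for
$N \in \Df(A^{\op})$. Applying the same lemma to the first argument gives
\[ \bra{\Du_R P, N} \cong \RHom_{A^{\op}}(P,N) \cong \RHom_A(\Du_R N, \Du_R P), \]
naturally in $P, N \in \Df(A^{\op})$. Let $\xi \in \Hc^0\bra{\Du_R N,N}$ correspond to
the identity of $N$. By naturality $\xi^{\mrm{l}}$ and $\xi^{\mrm{r}}$ are invertible
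on $\Df$. Passing to bounded colimits, they are invertible on $\D^+$. Thus $\xi$ is
perfect. The functor $F$ of the previous proof is isomorphic to $\Du_R$, so
$F(A) \cong R$.
\end{proof}

We record two consequences of (\ref{eqn:pair}), valid when $A$ has a rigid dualizing
complex $R \in \D^{\geq -d}$.
\begin{enumerate}
\rmitem{P} If $N \in \D^+(A^{\op})$ has finite cohomology modules, then $\bra{-,N}$
commutes with products of modules.
\rmitem{B} If $I$ is an injective module and $N$ is any right module, then
$\bra{I,N} \in \D^{\leq d}$.
\end{enumerate}
For (P) one truncates $N$. For (B) one writes $N$ as a union of finite modules.

The next argument follows \cite[Proposition 8.2]{VdB} and \cite[Theorem 5.2]{Ye2}.

\begin{prop} \label{prop:unique}
There is exactly one rigid isomorphism between any two rigid dualizing complexes
over $A$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:criterion} we may assume they are $(R,\rho)$ and
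$(R,\rho u)$, where $u$ is an automorphism of $R$. An element $a$ of the center
$\mrm{Z}(A) = \Hom_{A^{\e}}(A,A)$ defines natural endomorphisms
$l_a := a \otimes_A -$ and $r_a := - \otimes_A a$ of the identity functor of
$\D(A^{\e})$. We have
\begin{equation} \label{eqn:end}
\RHom_{A^{\e}}(R,R) \cong \RHom_{A^{\e}}(A, \RHom_A(R,R)) \cong \RHom_{A^{\e}}(A,A) .
\end{equation}
By this and its mirror version, every endomorphism $\phi$ of $R$ has the form
$\phi = r_b = l_a$. So $\Sq(\phi) = \bra{r_b,l_a}$ is the endomorphism $r_b l_a$ of
$\Sq R$, and $\Sq(\phi)\rho = \rho\phi^2$. Hence an automorphism $\phi$ is rigid if
and only if $u\phi = \phi^2$, that is $\phi = u$.
\end{proof}

\begin{prop} \label{prop:quotient}
Let $f : B \to A$ be a surjection of admissible algebras.
\begin{enumerate}
\item If $\xi$ is a left universal or a perfect class over $A$, then so is
$\tau_f \xi$ over $B$.
\item Assume that every finite left or right $A$-module is a direct summand of
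$f^! L$, for some bounded complex $L$ with finite cohomologies over $B$. If $B$ has a
rigid dualizing complex, then so does $A$.
\end{enumerate}
\end{prop}

\begin{proof}
Adjunction and Lemma \ref{lem:change} identify $(\tau_f\xi)^{\mrm{l}}$ at a complex
$L$ with $\xi^{\mrm{l}}$ at $f^!L$, and likewise on the right. This proves (1).

For (2) let $N$ be a finite right $A$-module, and a summand of $f^!L$. Then
$\bra{-,N}_A$ is a summand of $\bra{-,L}_B$, so by (P) it commutes with products of
modules. If $I$ is an injective cogenerator over $B$, then $f^!I$ is one over $A$, and
$\bra{f^!I,N}_A \cong \bra{I,N}_B$ is bounded by (B). Lemma \ref{lem:rep} gives a left
universal class $\xi$ for $N$. The class $\tau_f\xi$ is left universal over $B$, hence
perfect. So $\xi^{\mrm{r}}$ is invertible on all complexes $f^!L'$, and therefore on all
finite modules. By colimits and truncation $\xi$ is perfect. The same applies to left
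modules, and Proposition \ref{prop:criterion} finishes the proof.
\end{proof}

\section{Localization on Weakly Differential Ringed Schemes}

Following \cite{YZ3}, a {\em quasi-coherent ringed $\K$-scheme} is a $\K$-scheme $X$
with a sheaf of $\K$-algebras $\mcal{A}$ and a homomorphism
$\mcal{O}_X \to \mcal{A}$ that makes $\mcal{A}$ quasi-coherent on both sides. For an
affine open set $U$ we write $C_U := \Gamma(U,\mcal{O}_X)$ and
$A_U := \Gamma(U,\mcal{A})$. The pair is {\em noetherian} if $X$ and all the $A_U$ are
noetherian. For affine $V \subset U$ one has
\[ A_V \cong C_V \otimes_{C_U} A_U \cong A_U \otimes_{C_U} C_V . \]
So $A_U \to A_V$ is flat on both sides, and $A_V \otimes_{A_U} A_V \cong A_V$. The last
isomorphism says that $A_V^{\e} \otimes_{A_U^{\e}} A_U \cong A_V$. In particular $A_V$ is
admissible if $A_U$ is.

\begin{dfn}
Let $C$ be a commutative algebra. A $C$-bimodule $L$ is {\em weakly differential} if
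for every $s \in C$ the operator $\ad(s) : x \mapsto sx - xs$ is locally nilpotent on
$L$. We call $(X,\mcal{A})$ {\em weakly differential} if each $A_U$ is a weakly
differential $C_U$-bimodule. We call it {\em admissible} if $A_U$ is admissible for
all $U$ in some affine open covering.
\end{dfn}

The operator $\ad(s)$ is the action of
$z_s := s \otimes 1 - 1 \otimes s \in \Hc^0(A_U^{\e})$. Note that if $z$ is an element
of a ring on which $\ad(z)$ is locally nilpotent, then the powers of $z$ form a left and
right denominator set. Indeed, $\ad(z)^n(a) = 0$ implies that $z^{m+n}a$ is an integral
linear combination of elements $z^i a z^j$ with $j \geq m$, and symmetrically.

\begin{prop} \label{prop:product}
Let $\K$ be a field. The product $(X^2,\mcal{A}^{\e})$ of \textup{\cite{YZ3}} exists if
and only if $(X,\mcal{A})$ is weakly differential.
\end{prop}

\begin{proof}
By \cite[Theorem 1.10]{YZ3}, the product exists if and only if, for all affine $U$ and
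$V$, every multiplicatively closed subset of $C_U \otimes C_V$ maps to a denominator
set in $A_U \otimes A_V^{\op}$. If this holds, the elements of $A_U$ killed by a power
of $z_s$ form an $A_U^{\e}$-submodule. It contains $1$, so it is all of $A_U$.

Conversely, suppose $\mcal{A}$ is weakly differential. The elements
$x \in C_U \otimes C_V$ with $\ad(x)$ locally nilpotent on $A_U \otimes A_V^{\op}$ form a
subalgebra. It contains $C_U$ and $C_V$, so it is everything. Now use the preceding
observation.
\end{proof}

\begin{lem} \label{lem:vanish}
Let $E$ be a nonpositive DG algebra, and let $z \in \Hc^0 E$ be such that $\ad(z)$ is
locally nilpotent on $H := \bigoplus_j \Hc^j E$. Suppose $z$ acts locally nilpotently on
the cohomology of $P \in \D^-(E)$, and bijectively on the cohomology of
$L \in \D^+(E)$. Then $\RHom_E(P,L) = 0$.
\end{lem}

\begin{proof}
By truncation we may assume that $L$ is a module over the ring
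$E' := (\Hc^0 E)[z^{-1}]$. It suffices to show that $E' \otimes_E P = 0$. The K\"unneth
spectral sequence for this complex starts from
\[ \opn{Tor}^H(E', \Hc^* P) \cong
\opn{Tor}^{H[z^{-1}]}\bigl(E', (\Hc^* P)[z^{-1}]\bigr) = 0 . \qedhere \]
\end{proof}

For the rest of this section $(X,\mcal{A})$ is noetherian and weakly differential,
$V \subset U$ are affine open sets, $A := A_U$ and $A' := A_V$. A functor that commutes
with bounded colimits turns a locally nilpotent endomorphism of a module into an
endomorphism that is locally nilpotent on cohomology. Hence Lemma \ref{lem:vanish}
applies to $z_s$ in $A^{\e}$, and to $z_s \otimes 1 + 1 \otimes z_s$ in
$A^{\e} \otimes A^{\e}$. We also use that a bijective operator plus a commuting locally
nilpotent operator is bijective.

\begin{lem} \label{lem:local}
For $L \in \D^+(A' \otimes A^{\op})$ the canonical morphisms
\[ \RHom_{A^{\e}}(A,L) \to \RHom_{A^{\e}}(A, L \otimes_A A') \leftarrow
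\RHom_{A'^{\e}}(A', L \otimes_A A') \]
are isomorphisms. In particular, for $M \in \D^+(A')$ and $N \in \D^+(A^{\op})$,
\[ \bra{M,N}_A \cong \bra{M, N \otimes_A A'}_{A'} . \]
\end{lem}

\begin{proof}
The second morphism is invertible by adjunction. Let $T$ be the cone of
$L \to L \otimes_A A'$. Cover $V$ by finitely many principal open sets of $U$. By the
\v{C}ech resolution, $T$ is a finite iterated extension of shifts of complexes
$A_{U_s} \otimes_A T$, with $s \in C_U$ and $U_s \subset V$. On the cohomology of such a
complex $s$ acts bijectively from the left. It acts locally nilpotently from the right,
because $T \otimes_A A' = 0$. So $z_s$ acts bijectively, and Lemma \ref{lem:vanish}
gives $\RHom_{A^{\e}}(A,T) = 0$. For the last assertion take $L := M \otimes^! N$ and use
Lemma \ref{lem:commute}(2).
\end{proof}

For differential algebras of finite type over a field, the next result was proved in
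\cite{YZ2}.

\begin{prop} \label{prop:diagonal}
Suppose $A$ is admissible and has a rigid dualizing complex $R$. Then each $\Hc^j R$ is
a weakly differential $C_U$-bimodule.
\end{prop}

\begin{proof}
Fix $s \in C_U$, and let $L$ be an $A$-bimodule on which $z_s$ acts bijectively. By
(\ref{eqn:pair}) we have $\RHom_A(R,L) \cong \bra{L,A}$ in $\D(A^{\e})$. Therefore
\[ \RHom_{A^{\e}}(R,L) \cong \RHom_{A^{\e}}(A, \bra{L,A}) \cong
\RHom_{A^{\e} \otimes A^{\e}}(A \otimes A, L \otimes^! A) . \]
The first copy of $A^{\e}$ acts on $L$ from the left and on $A$ from the right. The
second acts on $A$ from the left and on $L$ from the right. So
$w := z_s \otimes 1 + 1 \otimes z_s$ acts on the cohomology of $L \otimes^! A$ as
\[ \ad(s) \otimes^! 1 + 1 \otimes^! \ad(s) . \]
The first term is bijective and the second is locally nilpotent, so $w$ acts
bijectively. On the cohomology of $A \otimes A$ it acts locally nilpotently. By Lemma
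\ref{lem:vanish}, $\RHom_{A^{\e}}(R,L) = 0$.

Suppose that $L := (\Hc^j R)[z_s^{-1}]$ is nonzero, with $j$ as large as possible. Lemma
\ref{lem:vanish} gives $\RHom_{A^{\e}}(\tau^{>j}R,L) = 0$. Hence
$\Hom_{A^{\e}}(R,L[-j]) \cong \Hom_{A^{\e}}(\Hc^j R,L) \neq 0$, a contradiction.
\end{proof}

For $R' \in \D^+(A'^{\e})$ we have $\bra{R',R'}_A \cong \bra{R',R'}_{A'}$. So a morphism
$q : R \to R'$ in $\D^+(A^{\e})$ induces $\Sq(q) : \Sq_A R \to \Sq_{A'} R'$. Let
$(R,\rho)$ and $(R',\rho')$ be rigid dualizing complexes over $A$ and $A'$. As in
\cite{YZ3}, we call $q$ a {\em rigid localization morphism} if it induces isomorphisms
$A' \otimes_A R \cong R' \cong R \otimes_A A'$, and $\rho' q = \Sq(q)\rho$. Such morphisms
are closed under composition. Given Proposition \ref{prop:diagonal}, the next proof
follows that of \cite[Theorem 6.2]{YZ2}.

\begin{prop} \label{prop:localize}
Suppose $A$ is admissible and has a rigid dualizing complex $(R,\rho)$. Then $A'$ has a
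rigid dualizing complex. For any such complex $(R',\rho')$ there is a unique rigid
localization morphism $R \to R'$.
\end{prop}

\begin{proof}
Put $R' := A' \otimes_A R \otimes_A A'$, and let $q : R \to R'$ be the canonical morphism.
By Proposition \ref{prop:diagonal}, the sheaf on $U \times_{\K} U$ associated to $\Hc^j R$
is supported on the diagonal. It therefore has the same sections over $V \times U$,
$V \times V$ and $U \times V$. Hence $A' \otimes_A R \cong R' \cong R \otimes_A A'$, and
$R'$ has finite cohomologies on both sides.

For $M \in \Df(A)$ we obtain
\[ \RHom_{A'}(A' \otimes_A M, R') \cong \RHom_A(M, R \otimes_A A') \cong
\RHom_A(M,R) \otimes_A A' . \]
Every finite $A'$-module is induced from a finite $A$-module, so $R'$ has finite
injective dimension over $A'$. The case $M = R$ shows that $A' \to \RHom_{A'}(R',R')$ is
invertible. By symmetry $R'$ is dualizing.

By Lemmas \ref{lem:commute}(2) and \ref{lem:local}, $\Sq(q)$ induces an isomorphism
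\[ A' \otimes_A \bra{R,R}_A \otimes_A A' \cong
\bra{R \otimes_A A', A' \otimes_A R}_A \cong \bra{R',R'}_{A'} . \]
So there is a unique isomorphism $\rho' : R' \to \Sq_{A'} R'$ with
$\rho' q = \Sq(q)\rho$. By adjunction, the rigid localization morphisms from $R$ to any
rigid dualizing complex $R''$ over $A'$ correspond to the rigid isomorphisms
$R' \to R''$. Now apply Proposition \ref{prop:unique}.
\end{proof}

\begin{prop} \label{prop:descent}
Let $U = \bigcup U_i$ be a finite affine open covering, with every $A_{U_i}$ admissible.
Then $A$ is admissible. If every $A_{U_i}$ has a rigid dualizing complex, then so does
$A$.
\end{prop}

\begin{proof}
Let $W$ range over the intersections of nonempty families of the $U_i$. Take
$L \in \D^+(A^{\e})$. By the \v{C}ech resolution and Lemma \ref{lem:local},
$\RHom_{A^{\e}}(A,L)$ is a finite iterated extension of shifts of the complexes
\[ \RHom_{A_W^{\e}}(A_W, A_W \otimes_A L \otimes_A A_W), \]
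naturally in $L$. These commute with bounded colimits, so $A$ is admissible.

Now assume the $A_{U_i}$ have rigid dualizing complexes. By Proposition
\ref{prop:localize} so do all the $A_W$. Let $N$ be a finite right $A$-module, and put
$N_W := N \otimes_A A_W$. By Lemma \ref{lem:local} and (P), the functor $\bra{-,N}_A$
commutes with products of $A_W$-modules. Given $A$-modules $M_{\alpha}$, the product of
their \v{C}ech resolutions is a finite resolution of $\prod M_{\alpha}$. Its terms are
finite sums of the modules $\prod_{\alpha} (A_W \otimes_A M_{\alpha})$. Hence
$\bra{-,N}_A$ commutes with products of $A$-modules.

Let $I_i$ be an injective cogenerator over $A_{U_i}$. The $I_i$ form a cogenerating family
of injective $A$-modules, and $\bra{I_i,N}_A$ is bounded by (B). So Lemma \ref{lem:rep}
provides $M \in \Df(A)$ and a left universal class $\xi \in \Hc^0\bra{M,N}_A$.

Let $\xi_W \in \Hc^0\bra{A_W \otimes_A M, N_W}_{A_W}$ be the image of $\xi$. On complexes
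over $A_W$, Lemma \ref{lem:local} identifies $\xi^{\mrm{l}}$ with $\xi_W^{\mrm{l}}$, and
$\xi^{\mrm{r}}$ with $\xi_W^{\mrm{r}}$. Thus $\xi_W$ is left universal, hence perfect.
Consequently $\xi^{\mrm{r}}$ is invertible on $\D^+(A_W^{\op})$ for every $W$. By the
\v{C}ech resolution it is invertible on $\D^+(A^{\op})$. So $N$ has a partner. The same
holds for left modules, and Proposition \ref{prop:criterion} applies.
\end{proof}

\section{Rigid Dualizing Complexes over Ringed Schemes}

Let $(X,\mcal{A})$ be noetherian, weakly differential and admissible, and let
$\opn{Aff} X$ be the poset of affine open sets. Given an affine open covering of $X$, each
$U \in \opn{Aff} X$ has a finite affine covering that refines it. So by Proposition
\ref{prop:descent} every $A_U$ is admissible.

Let $\mathsf{E} \to (\opn{Aff} X)^{\op}$ be the cocartesian fibration associated to
$U \mapsto \D(A_U^{\e})$. Its objects are pairs $(U,L)$ with $L \in \D(A_U^{\e})$. For
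$V \subset U$, the morphisms $(U,L) \to (V,L')$ are the morphisms $L \to L'$ in
$\D(A_U^{\e})$. A {\em bimodule complex} $\mcal{R}$ over $\mcal{A}$ is a cocartesian section
of $\mathsf{E}$. Thus it consists of complexes $R_U$ and a homotopy coherent system of
restriction morphisms $R_U \to R_V$, which induce isomorphisms
$A_V^{\e} \otimes_{A_U^{\e}} R_U \cong R_V$. We say $\mcal{R}$ is {\em supported on the
diagonal} if all $\Hc^j R_U$ are weakly differential.

\begin{dfn} \label{dfn:global}
A {\em rigid dualizing complex} over $\mcal{A}$ is a bimodule complex $\mcal{R}$ supported on
the diagonal, together with a collection $\{\rho_U\}_{U \in \opn{Aff} X}$. Each
$(R_U,\rho_U)$ is required to be a rigid dualizing complex over $A_U$, and each restriction
$R_U \to R_V$ a rigid localization morphism. An isomorphism is {\em rigid} if it is rigid on
each $U$.
\end{dfn}

\begin{rem}
Suppose $\K$ is a field, $X$ is separated and $(X^2,\mcal{A}^{\e})$ is noetherian. Complexes
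of $\mcal{A}^{\e}$-modules supported on the closed subset $\Delta(X)$ form a sheaf of
$\infty$-categories on $X$. This sheaf is determined by its values on affine open sets $U$,
and these values can be computed on $U^2$. By \cite[Corollary 1.18 and Lemma 1.19]{YZ3}, the
functor $\RG(U^2,-)$ identifies the bounded complexes with quasi-coherent cohomology on $U^2$
with $\D^{\mrm{b}}(A_U^{\e})$, compatibly with restriction. By
\cite[Proposition 3.3 and Theorem 3.4]{YZ3}, such a complex $\mcal{R}$ on $X^2$, supported on
the diagonal, is dualizing if and only if all the $\RG(U^2,\mcal{R})$ are dualizing. So
Definition \ref{dfn:global} agrees with \cite[Definition 3.7]{YZ3}.
\end{rem}

\begin{proof}[Proof of Theorem \textup{\ref{thm:A}}]
The implications (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) are trivial. Assume (iii). Any
affine open set $U$ is covered by finitely many affine open sets, each contained in some
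$U_i$. Propositions \ref{prop:localize} and \ref{prop:descent} then give (ii).

Assume (ii). Let $\mathsf{E}_0 \subset \mathsf{E}$ be the full subcategory of pairs $(U,R)$
such that $R$ underlies a rigid dualizing complex over $A_U$. Take objects $(U,R)$ and $(V,R')$
of $\mathsf{E}_0$ with $V \subset U$. Proposition \ref{prop:localize} and (\ref{eqn:end}) give
\[ \RHom_{A_U^{\e}}(R,R') \cong \RHom_{A_V^{\e}}(R',R') \cong \RHom_{A_V^{\e}}(A_V,A_V) . \]
This complex has no negative cohomology, since $A_V^{\e}$ is nonpositive. So the mapping spaces
of $\mathsf{E}_0$ are discrete, and $\mathsf{E}_0$ is equivalent to its homotopy category.

Choose a rigid dualizing complex $(R_U,\rho_U)$ for every $U$, and let
$q_{V/U} : R_U \to R_V$ be the rigid localization morphisms. Their uniqueness gives
$q_{U/U} = 1$ and $q_{W/V} \, q_{V/U} = q_{W/U}$. They therefore define a section with values in
the homotopy category of $\mathsf{E}_0$, hence one with values in $\mathsf{E}_0$. This section is
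cocartesian, and by Proposition \ref{prop:diagonal} it is supported on the diagonal. This proves
(i).

Finally let $\mcal{R}$ and $\mcal{R}'$ be two rigid dualizing complexes over $\mcal{A}$, and let
$\phi_U : R_U \to R'_U$ be the unique rigid isomorphisms. Both $\phi_V q_{V/U}$ and
$q'_{V/U} \phi_U$ are rigid localization morphisms, so they are equal. Since $\mathsf{E}_0$ is
equivalent to an ordinary category, the $\phi_U$ come from a unique isomorphism
$\mcal{R} \to \mcal{R}'$.
\end{proof}

\section{Graded and Filtered Rings}

Let $B = \bigoplus_{n \geq 0} B_n$ be a noetherian graded algebra. Put $\Lambda := B_0$, and let
$i : B \to \Lambda$ be the projection. A graded module is {\em torsion} if each of its elements
is killed by some $B_{\geq n}$. Such a module is a filtered union of modules that have finite
filtrations by $\Lambda$-modules. Let $\Gamma$ denote the torsion submodule functor on graded
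modules.

A graded essential extension of a torsion module $T$ is torsion. Indeed, if $x$ is a homogeneous
element of the extension, then $(Bx)_{\geq n}$ is torsion free for large $n$. It meets $T$
trivially, so it is zero. It follows that $\Gamma$ preserves graded injective modules, and that
$\RG T = T$ for torsion $T$; cf.\ \cite{AZ}.

We shall use one theorem of Van den Bergh \cite[Theorem 1]{Ye3}: {\em over a left noetherian
$\mathbb{N}$-graded ring, a graded injective module has ungraded injective dimension at most $1$}.

\begin{dfn} \label{dfn:vdb}
We say $B$ satisfies {\em Van den Bergh's conditions} if the following hold for $B$ and for
$B^{\op}$.
\begin{enumerate}
\rmitem{V1} $\Ext^j_B(\Lambda,M)$ is a finite $\Lambda$-module, for every $j$ and every finite
graded module $M$.
\rmitem{V2} There is a number $d$ such that $\RG M \in \D^{\leq d}$ for every finite graded module
$M$.
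\end{enumerate}
\end{dfn}

\begin{lem} \label{lem:gradm}
If $\Lambda$ is admissible, then $B$ is pseudo-coherent as a graded DG $B^{\e}$-module. In
particular $B$ is admissible.
\end{lem}

\begin{proof}
Let $L$ be a $\Lambda$-bimodule that is finite on the left. The functor $L \otimes_{\Lambda} -$ on
$\D(\Lambda^{\e})$ preserves $\D^{\leq 0}$, and sends $\Lambda^{\e}$ to the pseudo-coherent DG module
$L \otimes \Lambda$. So it preserves pseudo-coherence, and $L = L \otimes_{\Lambda} \Lambda$ is
pseudo-coherent over $\Lambda^{\e}$. This applies to $L = \opn{Tor}^B_j(\Lambda,\Lambda)$. Hence
$\Lambda^{\e} \otimes_{B^{\e}} B \cong \Lambda \otimes_B \Lambda$ is pseudo-coherent.

Now consider any graded $P \in \D^{\leq n}(B^{\e})$ whose internal degrees are bounded below, and
such that $\Lambda^{\e} \otimes_{B^{\e}} P$ is pseudo-coherent. By the graded Nakayama lemma,
$\Hc^n P$ is finite over $\Hc^0 B^{\e}$. Choose a finite graded free DG module $Q$ and a morphism
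$Q[-n] \to P$ that is surjective on $\Hc^n$. Its cone lies in $\D^{\leq n-1}$ and has the same two
properties. Start from $P = B$ and iterate.
\end{proof}

Until Theorem \ref{thm:graded} is proved we assume that $\Lambda$ is admissible. For graded
complexes $M$ and $N$, the DG $B^{\e}$-module $M \otimes^! N = \bigoplus M_a \otimes^! N_b$ is graded.
By Lemma \ref{lem:gradm},
\[ \bra{M,N}_B = \bigoplus\nolimits_{j \in \mathbb{Z}} \bra{M(j),N}_0 , \]
where $\bra{-,-}_0$ is computed in the derived category of graded DG $B^{\e}$-modules.

For an injective $\Lambda$-module $J$ put $I_J := \bigoplus_{n \geq 0} \Hom_{\Lambda}(B_n,J)$, with
the $n$th summand in degree $-n$. This module represents the functor
$M \mapsto \Hom_{\Lambda}(M_0,J)$ on graded $B$-modules. So it is graded injective, and the twists
of the $I_J$ form a cogenerating family. Moreover $I_J$ is torsion, and $i^! I_J = J$.

\begin{lem} \label{lem:locdual}
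For every graded right $B$-module $N$ one has
$\bra{I_J,N}_B \cong \bra{J, \RG N}_{\Lambda}$.
\end{lem}

\begin{proof}
Since $\Gamma$ preserves graded injectives, $i^! \RG N \to i^! N$ is invertible. By Lemma
\ref{lem:change}, the morphism $\bra{M,\RG N}_B \to \bra{M,N}_B$ is invertible when $M$ is a
$\Lambda$-module. Hence it is invertible for all torsion $M$, and in particular for $M = I_J$.

Restriction along $\Lambda \subset B$, followed by the $\Lambda$-linear projection $I_J \to J$, gives
a natural morphism
\[ \theta : \bra{I_J,T}_B \to \bra{I_J,T}_{\Lambda} \to \bra{J,T}_{\Lambda} \]
for $T \in \D^+(B^{\op})$. Suppose $T$ is a $\Lambda$-module. Since $\Lambda \to B \to \Lambda$ is the
identity, $\theta$ is left inverse to the isomorphism $\bra{J,T}_{\Lambda} \to \bra{I_J,T}_B$ of Lemma
\ref{lem:change}. So $\theta$ is invertible for $\Lambda$-modules, hence for torsion modules. By
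truncation it is invertible for $T = \RG N$.
\end{proof}

\begin{thm} \label{thm:graded}
Let $B$ be a noetherian $\mathbb{N}$-graded algebra with $\Lambda = B_0$ admissible. Then $B$ has a
rigid dualizing complex if and only if $\Lambda$ has one and $B$ satisfies Van den Bergh's conditions.
\end{thm}

\begin{proof}
Suppose $B$ has a rigid dualizing complex $R_B \in \D^{\geq -d}$. For a $\Lambda$-module $N$ the unit
$N \to i^! N$ is split, by the counit restricted along $\Lambda \subset B$. So by Proposition
\ref{prop:quotient}(2), $\Lambda$ has a rigid dualizing complex $R_{\Lambda}$. Formula (\ref{eqn:pair})
gives $\bra{R_{\Lambda},T}_{\Lambda} \cong T$ in $\D(\Lambda^{\op})$ for all $T \in \D^+(\Lambda^{\op})$.

Let $N$ be a finite graded right $B$-module. Then
\[ i^! N \cong \bra{R_{\Lambda}, i^! N}_{\Lambda} \cong \bra{R_{\Lambda},N}_B \cong
\RHom_B(\Du N, R_{\Lambda}) \]
in $\D(\Lambda^{\op})$. The last complex has finite cohomologies, which proves (V1). Since $I_J$ has
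injective dimension at most $1$, Lemma \ref{lem:locdual} and (B) give
$\bra{J,\RG N}_{\Lambda} \in \D^{\leq d+1}$ for all injective $J$. The complex $R_{\Lambda}$ has a
bounded injective resolution in degrees $\leq c$. Hence
$\RG N \cong \bra{R_{\Lambda},\RG N}_{\Lambda} \in \D^{\leq d+c+1}$, which proves (V2). Left modules
are treated symmetrically.

We prove the converse in four steps.

\medskip \noindent
Step 1. Let $N$ be a finite graded right $B$-module, and put $\Phi^p := \Hc^p\bra{-,N}_0$. We claim
that $\Phi^p$ commutes with products of graded modules.

For a $\Lambda$-module $L$, placed in degree $0$, put $F_j(L) := \Phi^p(L(j))$. By Lemma
\ref{lem:change},
\[ F(L) := \bigoplus\nolimits_j F_j(L) \cong \Hc^p \bra{L, i^! N}_{\Lambda} . \]
By (V1) and (P), $F$ commutes with products. Hence so does each $F_j$. Moreover only finitely many of
the functors $F_j$ are nonzero. Otherwise choose nonzero elements $x_j \in F_j(L_j)$ for infinitely
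many $j$. Then $(x_j) \in \prod_j F(L_j)$ is not in the image of $\bigoplus_l F_l(\prod_j L_j)$, a
contradiction.

By extensions and colimits, there is thus a number $m$ such that $\Phi^p$ vanishes on all modules
concentrated in degrees $< -m$. For large $m$ it also vanishes on all modules concentrated in degrees
$\geq m$. Indeed, by Lemma \ref{lem:gradm} we can compute $\Phi^p$ on all modules with one perfect
approximation of $B$. This approximation has finitely many generators, and the degrees of $N$ are
bounded below.

Take $m$ that works for $p-1$, $p$ and $p+1$. Then $\Phi^p(M) \cong \Phi^p(M_{\geq -m}/M_{\geq m})$,
naturally in $M$. The subquotient has a filtration of length $2m$ by twists of $\Lambda$-modules, and
this filtration commutes with products. The claim follows from the five lemma.

\medskip \noindent
Step 2. By Lemma \ref{lem:locdual}, (V2) and (B), there is a number $d$, independent of $N$ and $J$,
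such that $\bra{I_J,N}_B \in \D^{\leq d}$. So by Lemma \ref{lem:rep} the functor $\bra{-,N}_0$ is
corepresented by a graded complex $\Du N$, with finite cohomologies in degrees $[-d,c]$. Let
$\xi_N \in \Hc^0\bra{\Du N,N}_0$ be the universal class.

We check that $\xi_N$ is left universal in the ungraded sense. Summing over twists shows that
$\xi_N^{\mrm{l}}$ is invertible on graded modules. Let $M$ be an ungraded module. Make
$M[u^{\pm 1}]$ a graded module by $b \cdot xu^j := (bx)u^{j+n}$, for $b \in B_n$. The exact sequence of
ungraded modules
\[ 0 \to M[u^{\pm 1}] \xrightarrow{u-1} M[u^{\pm 1}] \to M \to 0 \]
shows that $\xi_N^{\mrm{l}}$ is invertible on $M$. By truncation it is invertible on $\D^+(B)$.

\medskip \noindent
Step 3. Corepresentable functors are closed under cones and shifts. So Step 2 and its mirror version
extend to bounded graded complexes with finite cohomologies. We obtain exact contravariant functors
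$\Du$ in both directions, of finite amplitude, with $\Du(N(j)) \cong (\Du N)(-j)$. The class $\xi_N$
corresponds to a natural morphism $\Du\Du N \to N$. Let $E(N)$ be its cone. Then $E$ is an exact
functor of finite amplitude that commutes with twists. Moreover $E(N) = 0$ if and only if $\xi_N$ is
perfect.

By Proposition \ref{prop:quotient}(1), finite $\Lambda$-modules have partners over $B$. So $E$ vanishes
on them. Hence $E(N) \cong E(N_{\geq n})$ for every finite graded module $N$ and every $n$.

Choose $a$ such that the cohomology of $E(B)$ lies in internal degrees $\geq a$. The module
$N_{\geq n}$ has a resolution by finite graded free modules generated in degrees $\geq n$. Since $E$
has finite amplitude, each $\Hc^p E(N_{\geq n})$ can be computed from a finite part of this resolution.
So it lies in internal degrees $\geq n+a$. As $n$ is arbitrary, $E(N) = 0$. Thus every finite graded
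module, left or right, has a partner.

\medskip \noindent
Step 4. Lemma \ref{lem:partner} now gives a complex $R$, and it remains to bound its injective
dimension. On either side, $R$ is isomorphic to the graded complex $\Du B$ of Step 2. The same lemma
gives $\Ext^j(M,R) = 0$ for $j > c$ and all finite graded modules $M$. So $\Du B$ has a bounded graded
injective resolution. By the theorem of Van den Bergh quoted above, $R$ has finite injective dimension.
\end{proof}

\begin{lem} \label{lem:lift}
Let $B$ be a noetherian $\mathbb{N}$-graded algebra. It satisfies Van den Bergh's conditions in each of
the following cases.
\begin{enumerate}
\item There is a homogeneous regular normal element $t$ of positive degree such that $G := B/(t)$
satisfies them.
\item $B$ is finite over a noetherian central graded subalgebra $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $M$ be a finite graded $B$-module.

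(1) Let $f : B \to G$ be the projection. The complex $f^!M$ has finite cohomologies, in degrees $0$ and
$1$. We have $\RHom_B(\Lambda,M) \cong \RHom_G(\Lambda,f^!M)$, which gives (V1). Let $M \to I$ be a
graded injective resolution. Then
\[ f^! \RG M = \Hom_B(G,\Gamma I) = \Gamma \Hom_B(G,I) = \RG f^! M . \]
This lies in $\D^{\leq d+1}$, where $d$ is the bound in (V2) for $G$. So for $j > d+1$ the element $t$
acts injectively on the torsion module $\Hc^j \RG M$, which must therefore vanish.

(2) $\Ext^j_B(\Lambda,M)$ is a finite $Z$-module killed by $Z_{>0}$, which gives (V1). Let $T \to M$ be
the extended \v{C}ech complex on homogeneous generators $z_1,\dots,z_r$ of the ideal $Z_{>0}$. Its
cohomology is torsion, so $\RG T \cong T$. For homogeneous $z \in Z_{>0}$ we have $\RG(M_z) = 0$, since
$z$ acts on its cohomology both bijectively and locally nilpotently. Hence
$\RG M \cong T \in \D^{\leq r}$.
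\end{proof}

By a filtration of an algebra we mean an ascending, nonnegative, exhaustive algebra filtration by
$\K$-submodules.

\begin{thm} \label{thm:filtered}
Let $A$ be a filtered algebra. Assume that $\gr A$ is noetherian and satisfies Van den Bergh's
conditions, and that $F_0 A$ is admissible and has a rigid dualizing complex. Then $A$ is admissible and
has a rigid dualizing complex.
\end{thm}

\begin{proof}
Let $B := \bigoplus_n (F_n A) t^n$ be the Rees algebra. Since $B/(t) = \gr A$ is noetherian, so is $B$,
by \cite[Lemma 8.2]{ATV}. By Lemma \ref{lem:gradm}, Lemma \ref{lem:lift}(1) and Theorem
\ref{thm:graded}, $B$ is admissible and has a rigid dualizing complex. Let $f : B \to B/(t-1) = A$ be
the projection.

The DG module $P := A^{\e} \otimes_{B^{\e}} B \cong A \otimes_B A$ is pseudo-coherent over $A^{\e}$. As
$t-1$ is central and regular, there is a triangle $A[1] \to P \to A$. It gives exact sequences of
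functors on $\D^+(A^{\e})$:
\[ \Ext^{j-1}(P,-) \to \Ext^{j-2}(A,-) \to \Ext^j(A,-) \to \Ext^j(P,-) \to \Ext^{j-1}(A,-) . \]
By induction on $j$, the functors $\Ext^j(A,-)$ commute with filtered colimits in $\D^{\geq 0}$. So $A$
is admissible.

Every finite $A$-module $N$ has a good filtration. Its Rees module $\tilde{N}$ is finite over $B$, and
$f^! \tilde{N} \cong N[-1]$. Now apply Proposition \ref{prop:quotient}(2).
\end{proof}

\begin{cor} \label{cor:finite}
An algebra $A$ that is finite over a finitely generated central $\K$-subalgebra is admissible and has a
rigid dualizing complex.
\end{cor}

\begin{proof}
First suppose $A$ is finite over $\K$. The cohomologies of $A^{\e}$ are finite over $\K$, so $A$ is
admissible. The complex $R := A^{\vee}$ is dualizing, because $\RHom_A(M,R) \cong M^{\vee}$ on either
side. By Lemma \ref{lem:shriek},
\[ \Sq R \cong \RHom_{A^{\e}}(A, \RHom_{\K}(A,R)) \cong \RHom_A(A,R) \cong R . \]

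In general write $A = \sum_l P g_l$, a finite sum, where $P = \K[z_1,\dots,z_m]$ acts centrally. Choose
$e \geq 1$ such that all the products $g_j g_k$ lie in $\sum_l P_{\leq e} \, g_l$. Then
\[ F_n A := P_{\leq n} \cdot 1 + \sum\nolimits_l P_{\leq n-e} \, g_l \]
is a filtration. The algebra $F_0 A$ is a quotient of $\K$, and $\gr A$ is finite over the central image
of $P$. Apply Lemma \ref{lem:lift}(2) and Theorem \ref{thm:filtered}.
\end{proof}

A {\em differential filtration} of a quasi-coherent $\mcal{O}_X$-ring $\mcal{A}$ is a filtration by
$\mcal{O}_X$-sub-bimodules, quasi-coherent on both sides, such that $\mcal{O}_X$ is central in
$\gr \mcal{A}$. Then $\ad(s)$ lowers the filtration degree for every local section $s$ of $\mcal{O}_X$,
so $\mcal{A}$ is weakly differential. As in \cite[Definitions 5.1 and 5.2]{YZ3}, we call $(X,\mcal{A})$
{\em differential of finite type} if $X$ is of finite type over $\K$ and, for some differential
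filtration, $\gr \mcal{A}$ is coherent over its center and this center is a quasi-coherent
$\mcal{O}_X$-algebra of finite type.

\begin{proof}[Proof of Theorem \textup{\ref{thm:B}}]
Any $\mcal{A}$ as in (i) is noetherian and weakly differential. It is also admissible: the proof of
admissibility in Theorem \ref{thm:filtered} uses only that $\gr A$ is noetherian and $F_0 A$ is
admissible.

For (i) $\Rightarrow$ (ii) take $\mcal{A} = \mcal{G}$. For (ii) $\Rightarrow$ (iii), apply Theorem
\ref{thm:graded} on every affine open set, and then apply Theorem \ref{thm:A} to $\mcal{G}_0$. Assume
(iii). By Theorem \ref{thm:filtered} each $\Gamma(U_i,\mcal{A})$ has a rigid dualizing complex, so
Theorem \ref{thm:A} gives (i). The last assertion follows from Corollary \ref{cor:finite} and Theorem
\ref{thm:A}.
\end{proof}

\begin{proof}[Proof of Corollary \textup{\ref{cor:C}}]
For affine $U$, the graded algebra $G := \gr A_U$ is finite over a finitely generated central graded
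$\K$-subalgebra $Z$. By Lemma \ref{lem:lift}(2) it satisfies Van den Bergh's conditions. The algebra
$G_0$ is finite over $Z_0 = Z/Z_{>0}$, so Corollary \ref{cor:finite} applies to it. By Theorem
\ref{thm:filtered}, $A_U$ is admissible and has a rigid dualizing complex. Theorem \ref{thm:A} completes
the proof.
\end{proof}

\section{Examples and Complements}

\begin{exa}
Let $X$ be any scheme of finite type over $\K$. Corollary \ref{cor:C} applies to coherent
$\mcal{O}_X$-algebras, to enveloping rings of coherent Lie algebroids, and to their quotients by
quasi-coherent ideals. These include orders over arithmetic schemes, and crystalline differential
operators on smooth schemes over $\mathbb{Z}$ or $\mathbb{Z}/(p^n)$. The rings may have arbitrary
$\K$-torsion.
\end{exa}

\begin{exa}
Let $X$ be of finite type over $\K$. Suppose $\mcal{A}$ has a differential filtration such that locally
\[ \gr A_U \cong C_U \bra{x_1,\dots,x_n} / (x_j x_k - q_{jk} x_k x_j)_{j<k} , \]
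with units $q_{jk} \in C_U$ and generators of positive degree. The $x_j$ form a regular normalizing
sequence. By Lemma \ref{lem:lift}(1) and Theorem \ref{thm:B}, $\mcal{A}$ has a rigid dualizing complex.
This covers families of quantized Weyl algebras whose parameters are functions on $X$. In general
$\gr \mcal{A}$ is not finite over its center, even when $\K$ is a field.
\end{exa}

The last example shows that Proposition \ref{prop:localize} fails for arbitrary two-sided Ore
localizations. With $X = \opn{Spec} \K$, it also shows that the conditions of Theorem \ref{thm:A} are not
automatic.

\begin{prop} \label{prop:counter}
Let $\K$ be a field of characteristic $0$, and let $A := \K[u,v][y;\delta]$, where
$\delta := \partial_u + (uv+1)\partial_v$. Then $A$ is a differential algebra of finite type. It has a
two-sided Ore localization $A'$ such that $A'^{\e}$ is noetherian and $A'$ has no rigid dualizing complex.
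\end{prop}

\begin{proof}
Filtering by the degree in $y$ gives $\gr A = \K[u,v,y]$. The algebra $A$ is perfect over $A^{\e}$, and
$\RHom_{A^{\e}}(A,A^{\e}) \cong A^{\mu}[-3]$, where the automorphism $\mu$ fixes $\K[u,v]$ and shifts $y$
by the divergence of $\delta$. See \cite[Theorem 0.2]{LWW} and \cite{LM}. Thus $\mu(y) = y \pm u$. The
sign depends on conventions and will not matter.

Let $Q := \K(u,v)$ and $B := Q[y;\delta]$, a left and right principal ideal domain. We claim that the
simple modules $B/By$ and $B/B(y \pm u)$ are not isomorphic. The first is $Q$, with $y$ acting as
$\delta$. An isomorphism would give a nonzero $f \in Q$ with $\delta f = \mp uf$. After inverting $f$ if
necessary, $\delta f = uf$.

Expand $f = a v^n + b v^{n-1} + \cdots$ in $\K(u)((v^{-1}))$, with $a \neq 0$. The leading terms give
$a'/a = (1-n)u$. A logarithmic derivative of a rational function vanishes at infinity. So $n = 1$ and $a$
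is a constant, which we take to be $1$. The coefficients of $v^0$ then give $b' - ub = -1$. Comparing
orders of poles shows that $b$ is a polynomial, and comparing degrees gives a contradiction. This proves
the claim.

Let $S$ be the set of nonzero $s \in B$ such that all composition factors of $B/Bs$ are isomorphic to
$B/By$. It is multiplicatively closed. The annihilator of any element of $B/Bs$ has the form $Bs'$ with
$s' \in S$, so $S$ is a left Ore set. The duality $\Ext^1_B(-,B)$ on modules of finite length sends $B/Bs$
to $B/sB$. Hence $S$ has the same description in terms of right modules, and it is also a right Ore set.

Put $A' := S^{-1}B$. Clearing denominators from $\K[u,v]$ shows that $A'$ is a two-sided Ore localization
of $A$. So $A'^{\e}$ is an Ore localization of the noetherian ring $A^{\e}$. Since $A$ is perfect over
$A^{\e}$,
\[ \Hc^3 \bra{A',A'}_{A'} \cong A' \otimes_B B^{\mu} \otimes_B A' . \]

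The left $B$-submodules $By^{-n} \subset A'$ form an ascending chain with factors $B/By$. Applying
$B^{\mu} \otimes_B -$ gives a chain with factors $B/B(y \pm u)$. By the claim these factors are not
$S$-torsion. So the chain remains strictly ascending after applying $A' \otimes_B -$. Thus
$\Hc^3\bra{A',A'}_{A'}$ is not a finite left $A'$-module.

If $A'$ had a rigid dualizing complex $R'$, then (\ref{eqn:pair}) would give
$\bra{A',A'}_{A'} \cong \RHom_{A'^{\op}}(R',A')$ in $\D(A')$. This complex has finite cohomologies, a
contradiction.
\end{proof}

\begin{rem}
Definition \ref{dfn:global}, with the support condition omitted, makes sense even for ringed schemes that
are not weakly differential or not admissible. These lie outside the framework of \cite{YZ3}, and we do
not know whether Theorem \ref{thm:A} extends to them.
\end{rem}

\end{document}
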